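\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P_{N,\beta}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J_\beta}
\newcommand{\sW}{\mathsf W}
\newcommand{\pr}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Large Deviations of Spacings]{Large Deviations of Spacings in Invariant Random Matrix Ensembles}
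\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the empirical nearest neighbour spacing distribution of invariant ensembles with any $\beta>0$ and a merely continuous potential, near a point where the spectral density is continuous and positive. In every shrinking window that contains a growing number $L$ of eigenvalues, we prove a large deviation principle in the Kolmogorov distance with speed $L$ and a universal rate function. The rate function satisfies a Pinsker inequality, and a small deviation $\eps$ from the limit law has probability $\exp(-\Theta(\eps^2)L)$. In particular, Schubert's convergence theorem holds without its assumption on the correlation kernels. We also show that convergence is uniform over all bulk windows exactly when $L/\log N\to\infty$.
\end{abstract}

\subjclass[2020]{60B20, 60F10, 15B52}
\keywords{random matrices, invariant ensembles, nearest neighbour spacings, universality, large deviations}
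\maketitle

\section{Introduction}

Histograms of the distances between neighbouring energy levels were among the first data compared with random matrices, and the laws computed by Gaudin and Mehta are still the standard for such comparisons (see \cite{Mehta}). A histogram is made from a single spectrum. One therefore needs to know that the \emph{empirical} spacing distribution is close to the limit law, and one would like to know how unlikely a given discrepancy is.

For the circular unitary ensemble, Katz and Sarnak \cite{KS} proved that the expected Kolmogorov distance $d_K$ from the limit tends to zero, and Soshnikov \cite{Sosh} found the Gaussian fluctuations. Schubert \cite{Schubert} treated orthogonal, unitary and symplectic invariant ensembles ($\beta=1,2,4$). She considered the empirical spacing measure $\sigma_N$ in a shrinking window around a point where the spectral density is continuous and positive. If the expected number $L_N$ of eigenvalues in the window tends to infinity, her theorem states that
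\begin{equation}\label{eq:old}
\lim_{N\to\infty}\E_{N,\beta}\,d_K(\sigma_N,\mu_\beta)=0
\end{equation}
for a universal law $\mu_\beta$. The theorem is conditional: the correlation kernels are assumed to converge uniformly on the whole window. For $\beta=1,4$ this is derived in \cite{Schubert} for regular polynomial potentials and $L_N=o(\sqrt N)$. Schubert and Venker \cite{SV} later obtained the rate $L_N^{-1/4+\eps}$ for unfolded eigenvalues, with $\beta=2$ and convex analytic potentials. For general $\beta$, universality of local statistics is known under smoothness and regularity assumptions on the potential (see e.g.\ \cite{BEY,EY,BH}).

Our Main Theorem removes the assumption on the kernels and puts nothing in its place. It holds for all $\beta>0$, all continuous confining potentials and all shrinking windows with $L_N\to\infty$. Moreover, it replaces \eqref{eq:old} by an analogue of Sanov's theorem: $\sigma_N$ satisfies a large deviation principle in the Kolmogorov distance, with speed $L_N$ and a rate function that depends on $\beta$ only. Thus the exponential cost of every atypical histogram is universal. We determine the order of the rate function near its minimum, which gives for small fixed $\eps$ and large $N$
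\[
e^{-C\eps^2L_N}\le \PP\big(d_K(\sigma_N,\mu_\beta)>\eps\big)\le e^{-c\eps^2L_N}.
\]

The closest earlier result on large deviations is that of Lebl\'e and Serfaty \cite{LS}. It concerns the local point configuration averaged over a \emph{macroscopic} region, for a H\"older continuous equilibrium density with regular support. Erbar, Huesmann and Lebl\'e \cite{EHL} showed that its rate function has a unique minimiser in dimension one. Versions for small windows were proved for Coulomb gases in dimension at least two \cite{Leble,AS}. On the line, local laws down to the microscopic scale are known for regular analytic or $C^3$ potentials \cite{BMP,Peilen}. We do not use these results, since our potentials have no smoothness.

The proof does not involve correlation functions. As in \cite{LS}, we compare the ensemble with independent neutral blocks. We do this by writing the energy as the Gagliardo $H^{1/2}$ seminorm of the counting function, which makes cutting and gluing elementary. To reach small windows we condition successively on the exteriors of nested intervals, an idea used for the planar Coulomb gas in \cite{BBNY}. Finally, we study the rate function through the convexity of the energy in the gap variables. This convexity was exploited in \cite{BEY,EHL} and recently by Johnston \cite{Johnston} and Assiotis \cite{Assiotis}. We add a bound on conditional Fisher informations, which turns a transport cost into total variation.

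Section \ref{sec:setting} describes the setting and Section \ref{sec:results} states the results. Section \ref{sec:energy} collects properties of the energy. Section \ref{sec:main} contains the Main Estimate, which gives large deviations for a gas in a rough background. Section \ref{sec:local} reduces small windows to that case, and Section \ref{sec:rate} treats the rate function. The proofs are completed in Section \ref{sec:complete}.

\section{Invariant Ensembles and the Spacing Distribution}\label{sec:setting}

Let $\beta>0$ and let $V:\R\to\R$ be continuous with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. We consider points $\lambda_1<\dots<\lambda_N$ with law
\begin{equation}\label{eq:ensemble}
d\PP=\frac1{Z_{N,\beta}}\prod_{j<k}(\lambda_k-\lambda_j)^\beta\prod_{j=1}^Ne^{-\frac{\beta N}2V(\lambda_j)}\,d\lambda .
\end{equation}
For $\beta=1,2,4$ these are the eigenvalues of the invariant ensembles in \cite{Schubert}, up to a constant factor in $V$.

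Write $U^m(z)=-\int\log|z-y|\,dm(y)$. We use two classical facts (see \cite[Theorem I.1.3]{ST} and \cite[Theorem 2.6.1]{AGZ}). First, the equilibrium measure $\mu_V$ is a compactly supported probability measure without atoms, and for some constant $c_V$
\begin{equation}\label{eq:EL}
\zeta_V:=U^{\mu_V}+\tfrac12V-c_V\ge0\ \text{ a.e.},\qquad \zeta_V=0\ \text{ a.e.\ on }\operatorname{supp}\mu_V .
\end{equation}
Second, for each $\eps>0$ there is $c>0$ such that for large $N$
\begin{equation}\label{eq:global}
\PP\Big(\sup_x\big|\#\{j:\lambda_j\le x\}-N\mu_V((-\infty,x])\big|>\eps N\Big)\le e^{-cN^2}.
\end{equation}

Let $a$ be a point near which $\mu_V$ has a density $\psi$, with $\psi$ continuous at $a$ and $\psi(a)>0$. Let $I_N$ be intervals whose endpoints tend to $a$, such that
\[
L_N:=N\psi(a)|I_N|\to\infty .
\]
This contains the setting of \cite{Schubert}, where $L_N$ is denoted by $|A_N|$.

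\begin{definition}
The empirical spacing measure and, for an interval $I$ with $\mu_V(I)>0$, its unfolded version are
\[
\sigma_N:=\frac1{L_N}\sum_{\lambda_i,\lambda_{i+1}\in I_N}\delta_{N\psi(a)(\lambda_{i+1}-\lambda_i)},\qquad
\hat\sigma_{N,I}:=\frac1{N\mu_V(I)}\sum_{\lambda_i,\lambda_{i+1}\in I}\delta_{N\mu_V((\lambda_i,\lambda_{i+1}))}.
\]
\end{definition}

Both belong to the space $\mathcal M$ of finite measures on $[0,\infty)$. We put $\nu(f)=\int f\,d\nu$ and
\[
d_K(\nu,\nu')=\sup_{s\ge0}|\nu([0,s])-\nu'([0,s])|,
\]
and write $\|\cdot\|$ for the total variation norm. The weak topology of $\mathcal M$ is generated by the space $\BL$ of bounded Lipschitz functions. Random measures $\nu_N$ satisfy the \emph{large deviation principle} (LDP) with speed $L_N$ and rate function $\mathcal J$ if
\begin{equation}\label{eq:LDP}
-\inf_{\Gamma^\circ}\mathcal J\le\liminf_{N\to\infty}\frac{\log\mathbb P(\nu_N\in\Gamma)}{L_N}\le\limsup_{N\to\infty}\frac{\log\mathbb P(\nu_N\in\Gamma)}{L_N}\le-\inf_{\overline\Gamma}\mathcal J
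\end{equation}
for all $\Gamma\subset\mathcal M$ that are Borel for the weak topology. We will say whether interior and closure refer to the weak topology or to $d_K$. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{The Rate Function and the Main Theorem}\label{sec:results}

The rate function is defined through the circular ensemble. Let $P_n$ be the probability measure on the simplex $\{g_i>0,\ g_1+\dots+g_n=n\}$ with density proportional to
\begin{equation}\label{eq:circ}
\prod_{0\le i<j<n}\sin^\beta\frac{\pi(x_j-x_i)}n,\qquad x_0=0,\quad x_i=g_1+\dots+g_i .
\end{equation}
For $f\in\BL$ and $\nu\in\mathcal M$ we set
\begin{equation}\label{eq:rate}
\Lambda_\beta(f):=\lim_{n\to\infty}\frac1n\log\int e^{\sum_{i=1}^nf(g_i)}dP_n,\qquad
\cJ(\nu):=\sup_{f\in\BL}\big(\nu(f)-\Lambda_\beta(f)\big).
\end{equation}

\begin{theorem}\label{thm:rate}
The limit in \eqref{eq:rate} exists, and the law of $g_1$ under $P_n$ converges weakly to a probability measure $\mu_\beta$. There are $c_\beta,C_\beta,\eps_\beta>0$ such that:
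\begin{enumerate}
\item[(i)] $\cJ$ is convex, is finite only at absolutely continuous probability measures, and has $d_K$-compact level sets;
\item[(ii)] $\cJ(\mu_\beta)=0$ and $\cJ(\nu)\ge c_\beta\|\nu-\mu_\beta\|^2$ for all $\nu$;
\item[(iii)] $\inf\{\cJ(\nu):d_K(\nu,\mu_\beta)>\eps\}\le C_\beta\eps^2$ for $0<\eps\le\eps_\beta$.
\end{enumerate}
\end{theorem}

The convergence of the law of $g_1$ is known: $\mu_\beta$ is the spacing law of the $\mathrm{Sine}_\beta$ process (see \cite{Johnston} and the references there).

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\beta$, $V$, $a$ and $I_N$ be as in Section \ref{sec:setting}. Then $\sigma_N$ and $\hat\sigma_{N,I_N}$ satisfy the LDP for $d_K$ with speed $L_N$ and rate function $\cJ$. In particular,
\begin{align*}
\limsup_{N\to\infty}\frac1{L_N}\log\PP\big(d_K(\sigma_N,\mu_\beta)>\eps\big)&\le-c_\beta\eps^2\qquad(\eps>0),\\
\liminf_{N\to\infty}\frac1{L_N}\log\PP\big(d_K(\sigma_N,\mu_\beta)>\eps\big)&\ge-C_\beta\eps^2\qquad(0<\eps\le\eps_\beta).
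\end{align*}
Moreover, \eqref{eq:old} holds.
\end{theorem}

For $\beta=1,2,4$ the measure $\mu_\beta$ is the one in \cite{Schubert}, because both theorems apply to the Gaussian ensembles. The Main Theorem also determines how large the windows must be for universality to hold in all of them at once. The answer is a law of Erd\H{o}s--R\'enyi type \cite{ER}.

\begin{corollary}\label{cor:ER}
Suppose that $\mu_V$ has a continuous positive density near a compact interval $I$ of positive length. Let $L_N=o(N)$ be integers with $L_N/\log N\to\alpha\in(0,\infty]$. Let $\Delta_N$ be the maximum of $d_K(\hat\sigma_{N,I'},\mu_\beta)$ over all intervals $I'\subset I$ whose endpoints are quantiles of $\mu_V$ of orders $j/N$ and $(j+L_N)/N$, $j\in\mathbb N$. Then
\[
\Delta_N\to\Delta(\alpha):=\max\{d_K(\nu,\mu_\beta):\cJ(\nu)\le1/\alpha\}\qquad\text{in probability}.
\]
The limit vanishes only for $\alpha=\infty$, and it is of exact order $\alpha^{-1/2}$ as $\alpha\to\infty$.
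\end{corollary}

For macroscopic windows, including the whole spectrum, we obtain the following.

\begin{theorem}\label{thm:macro}
Suppose that $\mu_V$ has a density $\psi$ with $\int\psi\log\psi<\infty$, and let $I$ be an interval, possibly $\R$, with $\mu_V(I)>0$. Then $\hat\sigma_{N,I}$ satisfies the LDP for $d_K$ with speed $N\mu_V(I)$ and rate function $\cJ$.
\end{theorem}

\begin{remark}
The Main Theorem assumes nothing about $\mu_V$ away from $a$, and $L_N$ may grow arbitrarily slowly. It concerns deviations of fixed size, and we make no claim about fluctuations of order $L_N^{-1/2}$. We do not know whether the entropy condition in Theorem \ref{thm:macro} can be dropped.
\end{remark}

\section{The Energy of the Counting Function}\label{sec:energy}

A \emph{charge} is a signed measure $q=X-m$. Here $X=\sum_{i=1}^n\delta_{x_i}$ with $x_1<\dots<x_n$, and the \emph{background} $m\ge0$ is a compactly supported density with $m\log(1+m)\in L^1$. We write $q(x,y)$ for $q((x,y))$. Young's inequality gives
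\begin{equation}\label{eq:young}
u\log(1/t)\le2u\log(1+u/\eta)+2\eta t^{-1/2}\qquad(u\ge0,\ t,\eta>0),
\end{equation}
so $U^m$ is locally bounded. If $q$ is \emph{neutral}, i.e.\ $q(\R)=0$, its energy is
\[
\cE(q):=n-\iint_{s\ne t}\log|s-t|\,dq(s)\,dq(t).
\]
For any charge, $x<y$ and an interval $B=(b,b')$ we set
\begin{align*}
e(x,y)&:=\frac{q(x,y)^2-X(x,y)\one_{y-x<1}}{(y-x)^2},&
\cE_B(q)&:=\iint_{b<x<y<b'}e(x,y)\,dx\,dy,\\
\cT_B(q)&:=\int_B\Big(\frac{q(b,x)^2}{x-b}+\frac{q(x,b')^2}{b'-x}\Big)dx,&
\cG_B(q)&:=\iint_{b<x<y<b'}\frac{q(x,y)^2\,dx\,dy}{(y-x)\max(1,y-x)}.
\end{align*}
In $\cE_B$ and $\cG_B$ we allow $B=\R$.

\begin{lemma}\label{lem:energy}
\begin{enumerate}
\item[(i)] If $q$ is neutral, then $\cE(q)=\cE_\R(q)$.
\item[(ii)] Let $F$ be a measurable set of pairs $x<y$, and let $S\subset\R$ contain the interval $(x,y)$ for each pair in $F$ with $y-x<1$. Then for all $\eta>0$ the negative part of $e$ satisfies
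\[
\iint_Fe_-\le4\int_Sm\log(1+m/\eta)+16\eta n .
\]
\item[(iii)] $\cE_B(q)\ge\cG_B(q)-17n-4\int m\log(1+m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $q(x,y)^2$ as $X(x,y)$ plus the $q\otimes q$-measure of $\{s\ne t\}\cap(x,y)^2$. For large $R$, the integral of $e$ over $y-x<R$ is then
\[
n\log R+\iint_{s\ne t}\Big(\log\frac R{|s-t|}-1+\frac{|s-t|}R\Big)dq(s)\,dq(t).
\]
Since $\iint_{s\ne t}dq\,dq=-n$, this tends to $\cE(q)$.

(ii) For an integer $j\ge1$ and $t\ge0$,
\[
(j-t)^2-j+2t=(j-t-\tfrac12)^2+t-\tfrac14=(j-1)(j-2t)+t^2\ge0 .
\]
Indeed, the second expression settles $t\ge1/4$ and the third settles $t\le1/2$. Hence $e_-(x,y)\le2m(x,y)/(y-x)^2$, and $e_-(x,y)=0$ unless $y-x<1$ and $X(x,y)\ge1$. With $d(s)=\min_i|s-x_i|$, Fubini's theorem gives $\iint_Fe_-\le2\int_Sm\log_+(1/d)$. Now use \eqref{eq:young} and $\int_{d<1}d^{-1/2}\le4n$.

(iii) For $r=y-x<1$ we have $e=(1-r)e+q(x,y)^2/r-X(x,y)/r$. The last fraction has integral at most $n$. Apply (ii) with $\eta=1$.
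\end{proof}

For a neutral charge carried by a bounded interval $B$ we put $\cE_B^+(q):=\cE(q)+\cT_B(q)$. The deviation of the background from a constant on $B$ is measured by
\[
\rho_B:=\frac{m(B)}{|B|},\qquad\omega_B:=\sup_{x\in B}\int_B\Big(1+\log\frac{|B|}{|x-y|}\Big)|m(y)-\rho_B|\,dy\ \ge\int_B|m-\rho_B| .
\]

\begin{lemma}\label{lem:blocks}
The following hold with an absolute constant $C$.
\begin{enumerate}
\item[(i)] If $q_B$ are neutral charges carried by finitely many disjoint intervals $B\subset B'$, then $\cE(\sum q_B)\le\cE^+_{B'}(\sum q_B)\le\sum\cE_B^+(q_B)$.
\item[(ii)] Replacing $m$ by $\rho_B$ on $B$ changes each of $\cE_B$, $\cT_B$ and, when defined, $\cE_B^+$ by at most $C\omega_B(X(B)+m(B))$.
\item[(iii)] For any charge $q$ let $\tilde q_B=X|_B-X(B)|B|^{-1}\one_B$. Then $q(B)^2\le2\cT_B(q)$ and
\[
\cE_B^+(\tilde q_B)\le\cE_B(q)+C\cT_B(q)+C\omega_B(X(B)+m(B)).
\]
\item[(iv)] Let $j=m(B)$ be a positive integer, and draw $j$ independent points from $m\one_B/j$. Let $\phi$ be the density of the ordered sample. Then
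\[
\E\,\cE(q|_B)\le j(1+\log|B|),\qquad\E\log\phi\le\int_Bm\log m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h$ be the distribution function of $\sum q_B$. It vanishes outside the blocks, and $\cT_B(q_B)=\int_B\int_{B^c}h(x)^2(x-y)^{-2}dy\,dx$. By Lemma \ref{lem:energy}(i), two different blocks contribute to $\cE(\sum q_B)$ the cross term
\[
-2\int_{B_1}\int_{B_2}\frac{h(x)h(y)}{(x-y)^2}\,dy\,dx\le\int_{B_1}\int_{B_2}\frac{h(x)^2+h(y)^2}{(x-y)^2}\,dy\,dx .
\]
These terms and $\cT_{B'}(\sum q_B)$ add up to at most $\sum\cT_B(q_B)$.

(ii) In each case the change has the form $\iint_{B^2}K(s,t)(\rho_B-m(s))\,ds\,d(2X-m-\rho_B)(t)$ with $0\le K(s,t)\le3\log(|B|/|s-t|)$.

(iii) The first claim follows from $q(B)^2\le2q(b,x)^2+2q(x,b')^2$ for a.e.\ $x$. For the second we may assume, by (ii), that $m$ is constant on $B$. Then $q=\tilde q_B+d/|B|$ on $B$, where $d=q(B)$. Therefore $\cT_B(\tilde q_B)\le2\cT_B(q)+2d^2\le6\cT_B(q)$. With $h(x)=\tilde q_B(b,x)$,
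\[
\cE_B(q)-\cE_B(\tilde q_B)-\frac{d^2}2=\frac{2d}{|B|}\iint_{b<x<y<b'}\frac{h(y)-h(x)}{y-x}\,dx\,dy=\frac{2d}{|B|}\int_Bh(x)\log\frac{x-b}{b'-x}\,dx .
\]
As $\int_Bh^2\le|B|\cT_B(\tilde q_B)$, the right side has modulus at most $C|d|\,\cT_B(\tilde q_B)^{1/2}\le C\cT_B(q)$. Finally, $\cE(\tilde q_B)\le\cE_B(\tilde q_B)+\cT_B(\tilde q_B)$ by Lemma \ref{lem:energy}(i).

(iv) The expected energy is $j+j^{-1}\iint_{B^2}\log|s-t|\,dm\,dm$, and $\phi=j!\,j^{-j}\prod m(x_i)$.
\end{proof}

We now introduce the reference blocks. On $\{0<y_1<\dots<y_k<k\}$ let
\[
w_k(dy):=\exp\Big(-\frac\beta2\cE^+_{(0,k)}\Big(\sum\delta_{y_i}-\one_{(0,k)}\Big)\Big)dy,\qquad
Z_k(f):=\int e^{\sum_{i<k}f(y_{i+1}-y_i)}w_k(dy),
\]
and $Z_0(f)=1$. Lemma \ref{lem:energy} gives $\cE^+_{(0,k)}\ge-Ck$. Since the gaps add up to at most $k$,
\begin{equation}\label{eq:poisson}
0<Z_k(f)\le e^{Ck}\Big(\int_0^\infty e^{f(s)-s}ds\Big)^{k-1}.
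\end{equation}
By Lemma \ref{lem:blocks}(i), the sequence $\log Z_k(f)-\|f\|_\infty$ is superadditive. Hence
\begin{equation}\label{eq:pressure}
\pr(f):=\lim_{k\to\infty}\frac1k\log Z_k(f)\quad\text{exists, and}\quad\log Z_k(f)\le k\,\pr(f)+\|f\|_\infty .
\end{equation}
A dilation by the factor $\rho$ adds $k\log\rho$ to the energy of a neutral charge with $k$ points and does not change $\cT$. So for $\rho=k/|B|$ the increasing affine map $B\to(0,k)$ sends
\begin{equation}\label{eq:scaling}
\exp\big(-\tfrac\beta2\cE_B^+(X-\rho\one_B)\big)dx\qquad\text{to}\qquad\rho^{(\beta/2-1)k}\,w_k .
\end{equation}

\section{The Main Estimate}\label{sec:main}

In this section $n$ runs through any sequence of integers that tends to infinity.

\begin{definition}\label{def:adm}
Let $\Omega$ be a bounded interval, and let $\bar\rho\ge0$ vanish outside $\Omega$ and satisfy $\bar\rho\log(1+\bar\rho)\in L^1$. Let $\rho_n\le\bar\rho$ be probability densities with $\rho_n\to\rho$ in $L^1$, and put $m(x)=\rho_n(x/n)$. Let $\zeta_n:\R\to[0,\infty]$ vanish a.e.\ on $\{m>0\}$ and satisfy $\int e^{-\zeta_n}\le Cn$. On $\{x_1<\dots<x_n\}$ set
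\[
\sW_n(dx):=\exp\Big(-\frac\beta2\cE(X-m)-\sum_i\zeta_n(x_i)\Big)dx .
\]
We call the probability measures $\sW_n/\sW_n(1)$ an \emph{admissible sequence} with limit $\rho$.
\end{definition}

Their densities are proportional to $\prod_{i<j}(x_j-x_i)^\beta\prod_ie^{\beta U^m(x_i)-\zeta_n(x_i)}$. We fix an interval $I$ with $\tau:=\int_I\rho>0$ and set
\[
S_n(f):=\sum_{x_i,x_{i+1}\in nI}f\big(m(x_i,x_{i+1})\big),\qquad\sigma_n^*(f):=\frac{S_n(f)}{\tau n},\qquad\gamma:=\Big(\frac\beta2-1\Big)\int\rho\log\rho .
\]
Let $F,S$ be as in Lemma \ref{lem:energy}(ii). That lemma and the domination by $\bar\rho$ show that
\begin{equation}\label{eq:UI}
\frac1n\iint_Fe_-\to0\quad\text{and}\quad\frac1n\int_S|m\log m|\to0\qquad\text{as }\frac{m(S)}n\to0,
\end{equation}
uniformly in $n$, $F$, $S$ and the configuration. In particular $\sW_n\le e^{o(n)}\sW_n'$, where $\sW_n'$ is defined like $\sW_n$ with $\cE_{n\Omega}$ in place of $\cE$.

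\begin{lemma}\label{lem:good}
Fix $K,\ell\ge1$. Consider partitions of $n\Omega$ into intervals such that each block with $K^{-1}\le\rho_B\le K$ has length at most $\ell$. There is a sequence $\delta_n\to0$ with the following property. Call a block \emph{good} if $K^{-1}\le\rho_B\le K$ and $\omega_B\le\delta_n$, and \emph{bad} otherwise. Then, uniformly in the partition,
\[
\sum_{\rm bad}m(B)+\Big|\sum_{\rm good}m(B)\log\rho_B-n\int\rho\log\rho\Big|\le\eps_Kn+o(n),
\]
where $\eps_K$ does not depend on $\ell$ and $\eps_K\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
The blocks with $\rho_B<1/K$ have total mass at most $n|\Omega|/K$. Those with $\rho_B>K$ have total length at most $n/K$, hence mass at most $\eps_Kn$ by domination.

On the remaining blocks put $u_n(x/n)=|m(x)-\rho_B|$, and put $u_n=0$ elsewhere. Approximating $\rho$ in $L^1$ by a continuous function shows that $u_n\to0$ in $L^1$, for any sequence of partitions. Since $u_n\le\bar\rho+K\one_\Omega$, also $\int u_n\log(1+u_n/\eta)\to0$ for each $\eta>0$. By \eqref{eq:young}, the sum of $\omega_B$ over these blocks is at most $2n\int u_n\log(1+u_n/\eta)+C\eta n$. It is therefore at most $\delta_n^2n$ for some $\delta_n\to0$. So at most $\delta_nn$ of these blocks are bad, and their total mass is $o(n)$.

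By dominated convergence, $\sum_{\rm good}m(B)\log\rho_B=\int_{\rm good}m\log m+o(n)$ and $\int\rho_n\log\rho_n\to\int\rho\log\rho$. It remains to apply \eqref{eq:UI} to the bad blocks.
\end{proof}

Let $w_{k,f}$ be the probability measure $Z_k(f)^{-1}e^{\sum_{i<k}f(y_{i+1}-y_i)}w_k$, and let $\nu_{k,f}$ be the expectation of $k^{-1}\sum_{i<k}\delta_{y_{i+1}-y_i}$ under it.

\begin{lemma}[Main Estimate]\label{lem:main}
For an admissible sequence the following hold.
\begin{enumerate}
\item[(i)] For $f\in\BL$,
\[
\limsup_{n\to\infty}\frac1n\log\sW_n'\big(e^{S_n(f)}\big)\le\tau\pr(f)+(1-\tau)\pr(0)+\gamma .
\]
\item[(ii)] Let $k\ge2$, let $f_1,\dots,f_d\in\BL$ be bounded by $1$ in modulus, and let $f$ be a linear combination of them. The event $\Gamma_n=\{\max_l|\sigma_n^*(f_l)-\nu_{k,f}(f_l)|\le2/k\}$ satisfies
\[
\liminf_{n\to\infty}\frac1n\log\sW_n(\Gamma_n)\ge\tau\Big(\frac{\log Z_k(f)}k-\nu_{k,f}(f)\Big)+(1-\tau)\frac{\log Z_k(0)}k+\gamma .
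\]
\end{enumerate}
\end{lemma}

In both proofs we put $f_B=f$ if $B\subset nI$ and $f_B=0$ otherwise.

\begin{proof}[Proof of (i)]
\emph{Choice of a grid.} By Lemma \ref{lem:energy}(iii) and $(Cn)^n/n!\le e^{Cn}$, the configurations with $\cG_{n\Omega}>An$ contribute at most $e^{(C-\beta A/2)n}$. We fix $A$ so large that they can be ignored.

Let $M\in\mathbb N$. Choose $k$ uniformly from $\{2^{M+1},2^{M+2},\dots,2^{2M}\}$ and then $u$ uniformly from $[0,k)$. Cut $n\Omega$ at the points of $u+k\mathbb Z$, and let $Y$ be the sum of $\cT_B(q)$ over the blocks of full length $k$. For a fixed configuration, the mean of $Y$ is at most
\[
\iint_{x<y,\ x,y\in n\Omega}\frac{q(x,y)^2}{y-x}\cdot\frac1M\sum_{j=M+1}^{2M}\frac2{2^j}\one_{y-x<2^j}\,dx\,dy\le\frac4M\cG_{n\Omega}(q).
\]
So if $\cG_{n\Omega}\le An$, then $Y\le8An/M$ with probability at least $1/2$. By Fubini's theorem it suffices to bound the integral over $\{Y\le8An/M\}$ for a fixed grid, uniformly in the grid.

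\emph{Cutting.} Apply Lemma \ref{lem:good} with $\ell=4^M$, and count the two end blocks as bad. We write $\eps$ for any deterministic quantity that vanishes when $n\to\infty$, then $M\to\infty$, and then $K\to\infty$. There are at most $Cn/k$ blocks. By Lemma \ref{lem:blocks}(iii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:counts}
\sum_{\rm good}\big(q(B)^2+|q(B)|\big)\le Cn/M .
\end{equation}
Hence the number $n_0$ of points outside the good blocks is at most $\eps n$.

Let $S$ be the union of the bad blocks and the $1$-neighbourhoods of the grid points. Then $m(S)\le\eps n$. We apply \eqref{eq:UI} to the pairs that do not lie in a common good block, and Lemma \ref{lem:blocks}(iii) to the good blocks. This gives
\[
\cE_{n\Omega}(q)\ge\sum_{\rm good}\cE_B^+(\tilde q_B)-\eps n .
\]
All but $\eps n$ of the gaps in $S_n(f)$ lie inside good blocks $B\subset nI$. In such a block, the differences between $m(x_i,x_{i+1})$ and $(x_{i+1}-x_i)X(B)/k$ add up in modulus to at most $\omega_B+|q(B)|$. Thus
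\[
S_n(f)\le\sum_{\rm good}\ \sum_{x_i,x_{i+1}\in B}f_B\Big(\frac{X(B)}k(x_{i+1}-x_i)\Big)+\eps n .
\]

\emph{Integration.} Fix the numbers $n_B=X(B)$ for the good blocks. There are at most $e^{\eps n}$ choices, because they add up to at most $n$ and there are at most $Cn/k$ blocks. The points outside the good blocks contribute at most $(Cn)^{n_0}/n_0!\le e^{\eps n}$. By \eqref{eq:scaling} and \eqref{eq:pressure}, the logarithm of the integral is therefore at most
\[
\sum_{\rm good}\Big[\Big(\frac\beta2-1\Big)n_B\log\frac{n_B}k+n_B\,\pr(f_B)\Big]+\eps n .
\]
For $t\ge0$ and good $B$ we have $|t\log t-\rho_B\log\rho_B|\le C_K(|t-\rho_B|+|t-\rho_B|^2)$. So \eqref{eq:counts} allows us to replace $n_B$ by $m(B)$ at the cost of $\eps n$. Lemma \ref{lem:good} completes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Cut $n\Omega$ into consecutive intervals of $m$-mass $k$ and a last one of integer mass at most $k$. Apply Lemma \ref{lem:good} with $\ell=kK$, and count the last block as bad. Now $k$ is fixed, and $\eps$ vanishes when $n\to\infty$ and then $K\to\infty$. We restrict the integral to configurations in which each block is neutral and all points lie in $\{m>0\}$. Then $\zeta_n$ does not contribute.

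We first integrate over the bad blocks, using Jensen's inequality for independent samples as in Lemma \ref{lem:blocks}(iv). The mean charge of a bad block is the zero measure, so its expected interaction with every other block vanishes. If $n_0\le\eps n$ is the mass of the bad blocks, concavity gives
\[
\sum_{\rm bad}m(B)\log|B|\le n_0\log(kn|\Omega|/n_0)\le\eps n .
\]
By \eqref{eq:UI}, the integral over the bad blocks is thus at least $\exp(-\frac\beta2\cE(\sum_{\rm good}q|_B)-\eps n)$. Let $y^B$ be the configuration of a good block, mapped affinely to $(0,k)$. By Lemma \ref{lem:blocks}(i),(ii), \eqref{eq:scaling} and Lemma \ref{lem:good}, the remaining measure is at least
\begin{equation}\label{eq:product}
e^{(\gamma-\eps)n}\prod_{\rm good}w_k(dy^B)=e^{(\gamma-\eps)n}\prod_{\rm good}Z_k(f_B)\,e^{-\sum_{i<k}f_B(y^B_{i+1}-y^B_i)}\,w_{k,f_B}(dy^B).
\end{equation}

The restriction to $\{m>0\}$ requires the points $y^B_i$ to avoid a set of Lebesgue measure at most $\omega_B\le\delta_n$. This has $w_{k,f_B}$-probability $1-o(1)$, uniformly in $B$. Conditioning on it costs a factor $e^{-o(n)}$, keeps the blocks independent, and changes each of their laws by $o(1)$ in total variation.

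The number of good blocks in $nI$ is $(\tau+\mathcal O(\eps))n/k$. By Chebyshev's inequality, with conditional probability tending to one,
\[
\Big|\sum_{{\rm good}\ B\subset nI}\ \sum_{i<k}f_l(y_{i+1}^B-y_i^B)-\tau n\,\nu_{k,f}(f_l)\Big|\le\eps n\qquad\text{for all }l .
\]
The same then holds for $f$. The double sum differs from $S_n(f_l)$ by at most $\tau n/k+\eps n$, so $\Gamma_n$ occurs if $\eps$ is small. Integrating \eqref{eq:product} over this event proves the claim.
\end{proof}

Taking $f=0$ and letting $k\to\infty$, we obtain
\begin{equation}\label{eq:norm}
\lim_{n\to\infty}\frac1n\log\sW_n(1)=\pr(0)+\gamma .
\end{equation}

\begin{lemma}\label{lem:circ}
The limit $\Lambda_\beta(f)$ in \eqref{eq:rate} exists and equals $\pr(f)-\pr(0)$.
\end{lemma}

\begin{proof}
Take $\Omega=(0,1)$, $m=\one_{(0,n)}$, $\zeta_n=\infty$ outside $(0,n)$, and $I=\R$. Extend $q$ and its distribution function $h$ with period $n$, and put
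\[
\cE^{\rm per}:=\iint_{0<x<n,\ y>x}e=\lim_{\eta\to0}\Big[\iint_{0<x<n,\ y>x+\eta}\frac{(h(y)-h(x))^2}{(y-x)^2}\,dx\,dy+n\log\eta\Big].
\]
The pairs with $y>n$ contribute at most $2\cT_{(0,n)}$ to the last integral. In the analogous formula for $\cE(q)$, the pairs not contained in $(0,n)$ contribute exactly $\cT_{(0,n)}$. Together with Lemma \ref{lem:energy}(ii), applied to two periods, this gives
\[
\cE_{(0,n)}-o(n)\le\cE^{\rm per}\le\cE^+_{(0,n)} .
\]
By \eqref{eq:pressure} and Lemma \ref{lem:main}(i), $n^{-1}\log\int\exp(S_n(f)-\frac\beta2\cE^{\rm per})\,dx\to\pr(f)$.

By Parseval's identity, the truncated integral above equals
\[
\sum_{l\ge1}\frac{A(l\eta/n)}l\Big|\sum_je^{2\pi\mathrm ilx_j/n}\Big|^2,\qquad A(t)=\frac2\pi\int_{\pi t}^\infty\frac{\sin^2u}{u^2}\,du .
\]
The diagonal terms do not depend on the configuration, and $A$ decreases from $A(0)=1$. Abel's test shows that $\cE^{\rm per}=-\sum_{i\ne j}\log|\sin(\pi(x_i-x_j)/n)|+{\rm const}$. So $e^{-\beta\cE^{\rm per}/2}$ defines the circular ensemble. Its gaps, read from a uniformly chosen point, have law $P_n$, and $S_n(f)$ omits just one of them.
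\end{proof}

\begin{theorem}\label{thm:adm}
For an admissible sequence, $\sigma_n^*$ satisfies the LDP in the weak topology with speed $\tau n$ and rate function $\cJ$.
\end{theorem}

\begin{proof}
The mass and the first moment of $\sigma_n^*$ are at most $1/\tau$, so $\sigma_n^*$ stays in a weakly compact set. By Lemma \ref{lem:main}(i), \eqref{eq:norm} and Lemma \ref{lem:circ},
\[
\limsup\frac1{\tau n}\log\E e^{\tau n\sigma_n^*(f)}\le\Lambda_\beta(f).
\]
The exponential Chebyshev inequality and a finite covering give the upper bound.

For the lower bound let $\cJ(\nu)<\infty$. Every neighbourhood of $\nu$ contains a set $O=\{\sigma:|\sigma(\mathbf f)-z|<2\delta\}$, where $\mathbf f=(f_1,\dots,f_d)$ is as in Lemma \ref{lem:main}(ii) and $z=\nu(\mathbf f)$. The smooth convex functions
\[
F_k(\theta)=k^{-1}\log Z_k(\theta\cdot\mathbf f)-\pr(0)-\theta\cdot z,\qquad\theta\in\R^d,
\]
converge locally uniformly to a function $F$ with $F(0)=0$ and $F\ge-\cJ(\nu)$. Fix $\kappa>0$ with $4\kappa\cJ(\nu)<\delta^2$. The minimisers $\theta_k$ of $F_k+\kappa|\cdot|^2$ converge to the minimiser $\theta_*$ of $F+\kappa|\cdot|^2$, and $\kappa|\theta_*|^2\le\cJ(\nu)$. For $f=\theta_k\cdot\mathbf f$ we have
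\[
\nu_{k,f}(\mathbf f)-z=\nabla F_k(\theta_k)=-2\kappa\theta_k .
\]
Hence $\Gamma_n\subset\{\sigma_n^*\in O\}$ for large $k$. Moreover,
\[
k^{-1}\log Z_k(f)-\pr(0)-\nu_{k,f}(f)=F_k(\theta_k)+2\kappa|\theta_k|^2\ge-\cJ(\nu)-o(1)\qquad(k\to\infty).
\]
Lemma \ref{lem:main}(ii) and \eqref{eq:norm} now give $\liminf(\tau n)^{-1}\log\mathbb P(\sigma_n^*\in O)\ge-\cJ(\nu)$.
\end{proof}

\section{Localisation}\label{sec:local}

We show that the eigenvalues in $I_N$, conditioned on those outside, form an admissible sequence. The first lemma replaces the exterior points by a change of the background. Its proof adapts the comparison with a signed equilibrium measure from \cite{KD} and the usual non-degeneracy barrier for obstacle problems.

\begin{lemma}\label{lem:step}
There are absolute constants $\eps_0,C_0>0$ with the following property. Let $D=(-1,1)$. Let $m$ and $X$ be compactly supported positive measures of equal finite mass, where $X$ consists of finitely many atoms, none at $\pm1$. Suppose that $m$ has a density with values in $[\frac12,\frac32]$ on $(-2,2)$, and that the distribution function $h$ of $X-m$ satisfies $|h|\le\eps\le\eps_0$ outside $D$. Then there are a density $m'\ge0$ on $D$ of mass $X(D)$ and a function $\zeta\ge0$ on $D$, both determined by $m$ and $X|_{D^c}$, such that:
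\begin{enumerate}
\item[(i)] $U^m-U^{X|_{D^c}}=U^{m'}-\zeta+{\rm const}$ on $D$, and $\zeta=0$ a.e.\ on $\{m'>0\}$;
\item[(ii)] $m'(x)\le C_0(1-x^2)^{-1/2}$ and $\int_D|m'-m|\le C_0\eps^{1/4}$;
\item[(iii)] $\zeta=0$ and $|m'-m|\le C_0\eps^{1/4}$ a.e.\ on $(-\frac12,\frac12)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Balayage.} For $|x|<1\le|y|$ let $b(x,y)=\sqrt{y^2-1}/|y-x|$. If $|y|>1$, then $b(x,y)/(\pi\sqrt{1-x^2})$ is a probability density in $x$, and its potential on $D$ differs from $-\log|\cdot-y|$ by a constant \cite[Section II.4]{ST}. Hence
\[
\hat m(x):=m(x)-\frac1{\pi\sqrt{1-x^2}}\int_{D^c}b(x,y)\,d(X-m)(y)
\]
has mass $X(D)$, and $U^{\hat m}=U^m-U^{X|_{D^c}}+{\rm const}$ on $D$.

On each half-line, $b(x,\cdot)$ is monotone or unimodal and vanishes at $\pm1$. Also
\[
b(x,y)\le(1-x^2)^{-1/2},\qquad b(x,y)^2\le\frac{|y|+1}{|y|-1}.
\]
Integration by parts gives $|\hat m-m|\le C\eps(1-x^2)^{-1}$. If instead we drop $X$ on $1<|y|\le2$ and integrate by parts only on $|y|>2$, we get $\hat m\le C(1-x^2)^{-1/2}$. The same bound holds for $|\hat m|$ with a constant depending on $X$, so $\hat m\in L^{3/2}$. The geometric mean of the two uniform bounds gives $(\hat m-m)_+\le C\eps^{1/2}(1-x^2)^{-3/4}$. As $|\int_D(\hat m-m)|\le2\eps$, we conclude that
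\begin{equation}\label{eq:L1}
\int_D\hat m_-\le\int_D|\hat m-m|\le C\eps^{1/2}.
\end{equation}

\emph{A positive background.} Let $m'$ minimise $\int U^{u-\hat m}(u-\hat m)$ over all $u$ with $0\le u\le\hat m_+$ and $\int u=\int\hat m$. This set is non-empty, convex and weakly compact in $L^{3/2}$, and the functional is weakly continuous on it. By first order optimality there is a constant $c$ such that $\zeta:=U^{m'-\hat m}-c$ satisfies, a.e.\ in $D$,
\[
m'=\hat m_+\ \text{ where }\zeta<0,\qquad m'=0\ \text{ where }\zeta>0 .
\]
The function $\zeta$ is continuous on the Riemann sphere and superharmonic on the open set $\{\zeta<0\}$. By the minimum principle this set is empty or the whole sphere. In the second case $m'=\hat m$, and we may take $\zeta=0$. This proves (i). For $\theta=\hat m-m'$ we have $\int|\theta|=2\int\theta_-\le2\int\hat m_-$. So (ii) follows from \eqref{eq:L1} and $m'\le\hat m_+$.

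\emph{Absence of gaps.} For small $\eps_0$ we have $\frac14\le\hat m\le2$ and $0\le\theta\le2$ on $(-\frac34,\frac34)$. Hence the $L^2$ norm of $\theta$ on this interval is at most $C\eps^{1/4}$. It follows that $|U^\theta|\le C\eps^{1/4}$ on the rectangle $R=\{x+\mathrm iy:|x|\le\frac{11}{16},|y|\le\frac12\}$. Since $m'$ charges $(-\frac12,\frac12)$, the function $\zeta$ has a zero there. Thus $0\le\zeta\le C\eps^{1/4}$ on $R$.

For $|x_0|\le\frac58$ consider
\[
v(x+\mathrm iy)=\zeta(x+\mathrm iy)-\tfrac12\big(|y|-y^2+(x-x_0)^2\big),\qquad|x-x_0|\le\tfrac1{16},\quad|y|\le\tfrac12 .
\]
Its Laplacian is the measure $(2\pi\theta-1)\,dx$ on the real axis. At real points with $\zeta>0$ we have $\theta=\hat m\ge\frac14$. So $v$ is subharmonic away from the real zeros of $\zeta$. At these zeros $v\le0$, and $v<0$ on the boundary of the box if $\eps_0$ is small. The maximum principle gives $\zeta(x_0)=v(x_0)\le0$. Hence $\zeta=0$ on $[-\frac58,\frac58]$.

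By Schwarz reflection and the interior gradient estimate, $\pi\theta(x)=\partial_y\zeta(x+\mathrm i0)$ is at most $C\eps^{1/4}$ for $|x|<\frac12$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:conc}
Let $m$ be a density on $(-\ell,\ell)$ of integer mass $n\ge1$ with $m(x)\le C_0(1-x^2/\ell^2)^{-1/2}$, and let $\zeta\ge0$ vanish a.e.\ on $\{m>0\}$. Consider $n$ points in $(-\ell,\ell)$ with density proportional to $\exp(-\frac\beta2\cE(X-m)-\sum\zeta(x_i))$, and let $h$ be the distribution function of $X-m$. For $\ell\ge\ell(\beta)$ and some $c=c(\beta)$,
\[
\mathbb P\big(\sup|h|>\ell^{7/8}\big)\le e^{-c\ell^{3/2}} .
\]
\end{lemma}

\begin{proof}
We have $n+\int m\log(1+m)\le C\ell$. By Jensen's inequality and Lemma \ref{lem:blocks}(iv), the normalising constant is at least $e^{-C\ell\log\ell}$. Lemma \ref{lem:energy} then gives $\mathbb P(\cG_\R\ge t)\le\exp(C\ell\log\ell-\beta t/2)$.

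An interval of length $s$ has $m$-mass at most $C\sqrt{\ell s}$. Hence, if $|h(x_0)|>\ell^{7/8}$, then $|h|\ge\ell^{7/8}/2$ on an interval of length $c\ell^{3/4}$. This interval lies to the right of $x_0$ if $h(x_0)>0$ and to the left otherwise. Pairing it with $(\ell,2\ell)$, where $h=0$, gives $\cG_\R\ge c\ell^{3/2}$.
\end{proof}

\begin{lemma}\label{lem:local}
In the setting of the Main Theorem let $n$ be the number of eigenvalues in $I_N$. Then $n/L_N$ is uniformly integrable. Moreover, there are events $G_N$, determined by the eigenvalues outside $I_N$, with
\[
L_N^{-1}\log\PP(G_N^c)\to-\infty
\]
and the following property. For every sequence of exterior configurations in $G_N$ we have $n/L_N\to1$, and the conditional laws in $I_N$, mapped affinely to $(0,n)$, form an admissible sequence with limit $\one_{(0,1)}$.
\end{lemma}

\begin{proof}
We use affine coordinates in which $I_N=(-L_N/2,L_N/2)$. Let $X$ be the counting measure of the eigenvalues and $m_{-1}$ the image of $N\mu_V$. Fix $\eta\in(0,\frac14)$, and choose $r>0$ such that $|m_{-1}-1|\le\eta$ on $(-2rN,2rN)$ for large $N$. Put
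\[
D_{-1}=\R,\qquad D_j=(-\ell_j,\ell_j),\qquad\ell_j=4^{J-j}L_N/2\quad(0\le j\le J),
\]
where $J$ is determined by $rN/4<\ell_0\le rN$. Let $t_j=4\ell_j^{-1/8}$ for $j\ge0$. Choose a constant $t_{-1}>0$ so small that, for large $N$, all $t_j\le\eps_0$ and $C_0\sum_{j\ge-1}t_j^{1/4}\le\eta$. This is possible because $\sum_{j\ge0}t_j^{1/4}\le CL_N^{-1/32}$.

We construct backgrounds $m_j$ on $D_j$ by induction. Given $m_j$ with $j<J$, say that step $j$ \emph{succeeds} if the distribution function of $X|_{D_j}-m_j$ has modulus at most $t_j\ell_{j+1}$ outside $D_{j+1}$. This depends only on the points outside $D_{j+1}$. In case of success we define $m_{j+1}$ by Lemma \ref{lem:step}, after dividing lengths and masses by $\ell_{j+1}$. The lemma applies, since its part (iii) gives inductively
\[
|m_j-1|\le\eta+C_0\sum_{i<j}t_i^{1/4}\le2\eta\qquad\text{on }(-2\ell_{j+1},2\ell_{j+1}).
\]

Suppose that all steps before $j$ have succeeded, where $j\ge0$. Then the conditional density of the points in $D_j$, given those outside, is proportional to
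\[
\prod_{i<l}(x_l-x_i)^\beta\prod_ie^{\beta U^{m_j}(x_i)-\beta\zeta_j(x_i)},
\]
where $\zeta_j\ge0$ vanishes a.e.\ on $\{m_j>0\}$ and on $(-\ell_j/2,\ell_j/2)$. This follows by induction from \eqref{eq:EL} and Lemma \ref{lem:step}(i),(iii). By Lemma \ref{lem:conc}, step $j$ fails with conditional probability at most $e^{-c\ell_j^{3/2}}$. By \eqref{eq:global}, step $-1$ fails with probability at most $e^{-c_\eta N^2}$. So all steps succeed outside an event of probability at most $e^{-c_\eta N^2}+Ce^{-cL_N^{3/2}}$. In that case Lemma \ref{lem:step}(ii) gives
\[
\int_{D_J}|m_J-1|\le3\eta L_N,\qquad m_J(x)\le C_0(1-x^2/\ell_J^2)^{-1/2}.
\]
We obtain $G_N$ by letting $\eta=\eta_N\to0$ sufficiently slowly.

For the uniform integrability keep $\eta$ fixed. If all steps succeed, then $n\le2L_N$. If step $j\ge0$ is the first to fail, then $n\le X(D_j)\le C\ell_j$. Failures therefore contribute at most $Ne^{-c_\eta N^2}+C\sum_j\ell_je^{-c\ell_j^{3/2}}=o(1)$ to $\E n$.
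\end{proof}

\section{The Rate Function near its Minimum}\label{sec:rate}

In this section expectations and norms $\|\cdot\|_2$, $\|\cdot\|_4$ refer to $P_n$, and constants depend only on $\beta$. Write \eqref{eq:circ} as $e^{-H}$. Since $-\log\sin u$ and $-\log(\sin u/u)$ are convex on $(0,\pi)$,
\begin{equation}\label{eq:convex}
H+\beta\sum_{i=1}^n\log g_i\quad\text{is convex on the simplex}\qquad(n\ge3).
\end{equation}
The measure $P_n$ is invariant under cyclic shifts of the gaps. We set $x_{i+n}=x_i+n$ and write $d$ for the distance on $\R/n\mathbb Z$. The second derivative of the pair interaction at distance $d$ is at most $Cd^{-2}$. Fix an integer $r\ge3$ with $\beta r>4$, let $n\ge4r$, and put
\[
R_i:=\sum_{l=r}^{n-r}d(x_i,x_{i+l})^{-2}.
\]
The next proof uses the Pr\'ekopa--Leindler inequality for small gaps in the way that \cite{Johnston} uses it for large ones.

\begin{lemma}\label{lem:moments}
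We have $P_n(g_i\le t)\le2t$ and $\|g_i\|_4+\|(x_{i+r}-x_i)^{-1}\|_4+\|R_i\|_2\le C$.
\end{lemma}

\begin{proof}
By Pr\'ekopa's theorem $g_i$ has a log-concave density, and $\E g_i=1$. Such a variable is dominated by the standard exponential law in the convex order. This gives $P_n(g_i\le t)\le2t$ and $\E g_i^4\le24$ (see \cite[Sections 2 and 3]{Johnston}).

The set $B=\{g_1,\dots,g_r\ge1/(4r)\}$ thus has probability at least $1/2$. Let $A=\{x_r\le t\}$. For $g\in A$ and $g'\in B$, \eqref{eq:convex} gives
\[
\exp\Big(\frac{H(g)+H(g')}2-H\Big(\frac{g+g'}2\Big)\Big)\ge\prod_{i\le r}\Big(\frac{g_i+g_i'}{2\sqrt{g_ig_i'}}\Big)^\beta\ge(16rt)^{-\beta r/2}.
\]
By the Pr\'ekopa--Leindler inequality $P_n(A)\le2(16rt)^{\beta r}$, so $\|x_r^{-1}\|_4\le C$. For $l\ge r$ and $j=\lfloor l/r\rfloor$ we have $x_l^{-1}\le j^{-2}\sum_{s=1}^j(x_{sr}-x_{(s-1)r})^{-1}$. Hence $\|x_l^{-1}\|_4\le C/l$. Applying this to both arcs between $x_i$ and $x_{i+l}$ bounds $\|R_i\|_2$.
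\end{proof}

\begin{lemma}\label{lem:fisher}
For $i\le n-r$ let $\varphi_i$ be the conditional density of $\log g_i$ given $g_1,\dots,g_{i-1}$, and let $F_i=\int(\varphi_i')^2/\varphi_i$ be its Fisher information. Then $\E F_i\le C$.
\end{lemma}

\begin{proof}
Fisher information is convex under mixtures, so we may condition on more variables. Put $D=x_{i+r}-x_i$. We also condition on $x_{i+r},\dots,x_n$ and on the ratios $s_j=(x_{i+r}-x_j)/D$ for $i\le j<i+r$. Set $s_j=0$ for the other points. Each $x_j$ is now an affine function of $g=g_i$ with slope $s_j$, and $g$ has a density $p\propto D^{r-1}e^{-H}$. It vanishes like $g^\beta$ at the left endpoint and to an order greater than $2$ at the right endpoint. Integration by parts shows that the Fisher information of $\log g$ is
\[
\int\frac{((gp)')^2}p\,dg=1+\int g^2(-\log p)''\,p\,dg,\qquad\text{where}\quad(-\log p)''\le\frac r{D^2}+C\sum_{j<l}\frac{(s_j-s_l)^2}{d(x_j,x_l)^2}.
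\]

The $s_j$ are the values at $x_j$ of a tent function on the circle with Lipschitz constant $\max(1/g,1/D)$. So each term of the sum is at most $g^{-2}+D^{-2}$. If $i\le j<i+r$ and $i+r\le l\le i+n-r$, we have the better bound
\[
s_j/d(x_j,x_l)\le1/d(x_i,x_l).
\]
Indeed, the shortest arc from $x_j$ to $x_l$ either passes through $x_i$, or has length $s_jD+(x_l-x_{i+r})\ge s_j(x_l-x_i)$. Only $\mathcal O(r^2)$ other terms are non-zero. Thus $g^2(-\log p)''\le C(1+g^2D^{-2}+g^2R_i)$, and Lemma \ref{lem:moments} applies.
\end{proof}

\begin{lemma}\label{lem:pinsker}
Let $Q$ be a probability measure whose density with respect to $P_n$ is continuous and positive on the closed simplex. Let $Q^{(i)}$ and $P_n^{(i)}$ be the laws of $g_i$, and let $\Ent$ denote relative entropy. Then
\[
\sum_{i\le n-r}\|Q^{(i)}-P_n^{(i)}\|^2\le C\Ent(Q|P_n).
\]
\end{lemma}

\begin{proof}
We begin with the above-tangent argument of Cordero-Erausquin \cite{CE}, which is also applied to circular gaps in \cite{Assiotis}. Let $T$ be the Knothe map from $P_n$ to $Q$ in the coordinates $g_1,\dots,g_{n-1}$. Thus $T_i$ depends only on $g_1,\dots,g_i$, and it is increasing and $C^1$ in $g_i$. Put $\Psi(t)=t-1-\log t$. The change of variables formula and \eqref{eq:convex} give
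\begin{align*}
\log\frac{dQ}{dP_n}(T)&=H(T)-H(g)-\sum_{i<n}\log\partial_iT_i\\
&\ge\sum_{i<n}\big[(T_i-g_i)\partial_iH-(\partial_iT_i-1)\big]+\sum_{i<n}\big[\Psi(\partial_iT_i)+\beta\Psi(T_i/g_i)\big].
\end{align*}
Each term of the first sum has mean zero by integration by parts, because $T_i$ is bounded and $e^{-H}$ vanishes on the boundary. With $b_i=\E[\Psi(\partial_iT_i)+\Psi(T_i/g_i)]$ we obtain $\sum b_i\le C\Ent(Q|P_n)$.

Now fix $i\le n-r$ and $g_1,\dots,g_{i-1}$. Put $v=\log g_i$, $u(v)=\log(T_i/g_i)$ and $\varphi=\varphi_i$. The increasing map $v\mapsto v+u$ has derivative $e^{-u}\partial_iT_i$. The conditional density $\varphi^*$ of $\log T_i$ therefore satisfies
\begin{align*}
\frac12\int|\varphi^*-\varphi|&=\int\big(\varphi(v)-\varphi(v+u)e^{-u}\partial_iT_i\big)_+dv\\
&\le\int\big[(1-\partial_iT_i)_++(1-e^{-u})_+\big]\varphi\,dv+\int\big(\varphi(v)-\varphi(v+u)\big)_+dv .
\end{align*}
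Let $M$ be the uncentred Hardy--Littlewood maximal function of $(\sqrt\varphi)'$. Then $\int M^2\le CF_i$, and the last integrand is at most $\min(\varphi,2|u|M\sqrt\varphi)$. By the Cauchy--Schwarz inequality, the last integral is at most
\[
C\big(1+\sqrt{F_i}\big)\Big(\int\min(1,u^2)\varphi\,dv\Big)^{1/2}.
\]
We have $(1-t)_+^2\le2\Psi(t)$ and $(1-e^{-u})_+^2\le\min(1,u^2)\le C\Psi(e^u)$. Averaging over $g_1,\dots,g_{i-1}$ and using Lemma \ref{lem:fisher}, we get $\|Q^{(i)}-P_n^{(i)}\|\le C\sqrt{b_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The limit $\Lambda_\beta$ exists by Lemma \ref{lem:circ}.

(i) As a supremum of continuous affine functions, $\cJ$ is convex and weakly lower semicontinuous. Since $\Lambda_\beta(t)=t$ for constants $t$, it is infinite unless $\nu$ is a probability measure. By \eqref{eq:poisson} and the variational formula for relative entropy,
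\[
\cJ(\nu)\ge\Ent(\nu\,|\,e^{-s}ds)-C .
\]
So the level sets are weakly compact and consist of absolutely continuous measures. By P\'olya's theorem, weak convergence to such a measure implies convergence in $d_K$.

(ii) Let $f\in\BL$ and $dQ\propto e^{\sum f(g_i)}dP_n$, and put $E=\Ent(Q|P_n)$. By Lemma \ref{lem:pinsker},
\[
\log\E e^{\sum f(g_i)}=\sum_iQ^{(i)}(f)-E\le nP_n^{(1)}(f)+\|f\|_\infty\big(C\sqrt{nE}+2r\big)-E .
\]
We maximise the right side over $E$, and bound the left side from below by Jensen's inequality. The laws $P_n^{(1)}$ have mean one and are tight. Each limit point $\mu$ satisfies
\[
\mu(f)\le\Lambda_\beta(f)\le\mu(f)+C\|f\|_\infty^2 .
\]
Hence $\mu(f)=\lim_{t\downarrow0}\Lambda_\beta(tf)/t$, and the limit point $\mu=\mu_\beta$ is unique. The two inequalities give $\cJ(\mu_\beta)=0$ and $\cJ(\nu)\ge\|\nu-\mu_\beta\|^2/(4C)$.

(iii) Let $f(s)=e^{-s}$. Since $\sup\varphi_2\le\sqrt{F_2}$, Lemmas \ref{lem:moments} and \ref{lem:fisher} provide $\kappa>0$, independent of $n$, such that
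\[
P_n\big(g_1,g_2\in[\kappa,1/\kappa],\ |\log(g_2/g_1)|\ge\kappa\big)\ge\tfrac12 .
\]
Take $0\le\chi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\kappa,1/\kappa]$, and put
\[
\xi_i=\chi(g_i)\chi(g_{i+1})\big(f'(g_i)-f'(g_{i+1})\big).
\]
Then $\E[\xi_i(f'(g_i)-f'(g_{i+1}))]\ge c$. For even $n$, move $x_i$ to $x_i+t\xi_i$ for all odd $i$. For $0<t\le t_0(\beta)$ this is a diffeomorphism $T$ of the simplex. A point that moves has distance at least $c$ from all others. So during the motion all distances change by at most a factor $2$, and the second derivative of $H$ in $t$ is at most $C\sum_i(1+R_i)$. The image $Q$ of $P_n$ therefore satisfies
\[
\Ent(Q|P_n)=\E\Big[H\circ T-H-\sum_{i\ \rm odd}\log(1+t\partial_{x_i}\xi_i)\Big]\le Ct^2n,
\]
because the terms of first order cancel by integration by parts.

Let $\nu$ be a weak limit point of the tight sequence $n^{-1}\sum_iQ^{(i)}$. For all $\phi\in\BL$ we have $\log\E e^{\sum\phi(g_i)}\ge\sum_iQ^{(i)}(\phi)-\Ent(Q|P_n)$. Thus $\cJ(\nu)\le Ct^2$. On the other hand, Taylor's formula gives
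\[
d_K(\nu,\mu_\beta)\ge\nu(f)-\mu_\beta(f)\ge ct-Ct^2 .
\]
Taking $t$ to be a suitable multiple of $\eps$ proves (iii).
\end{proof}

\section{Completing the Proof of the Main Theorem}\label{sec:complete}

We first note that an LDP with rate function $\cJ$ in the weak topology implies the LDP for $d_K$. Indeed, if $\cJ(\nu)<\infty$, then $\nu$ has a continuous distribution function. By P\'olya's theorem it has the same neighbourhoods in both topologies. So the infima in \eqref{eq:LDP} do not depend on the choice of topology.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any sequence of exterior configurations in the events $G_N$ of Lemma \ref{lem:local}. Theorem \ref{thm:adm} applies to the conditional laws, with $I=\R$ and speed $n\sim L_N$. In the coordinates of the proof of Lemma \ref{lem:local}, for $f\in\BL$,
\[
|\sigma_N(f)-\sigma_n^*(f)|\le C_f\Big(\Big|\frac n{L_N}-1\Big|+\frac1{L_N}\int_{D_J}|m_J-1|\Big)\to0
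\]
uniformly in the interior configuration. Likewise $|\sigma_N(f)-\hat\sigma_{N,I_N}(f)|\to0$ uniformly, by the continuity of $\psi$ at $a$. Hence the conditional laws of $\sigma_N$ and $\hat\sigma_{N,I_N}$ satisfy the LDP with speed $L_N$, weakly and therefore for $d_K$.

The sequence of exterior configurations was arbitrary. So for each $\Gamma$ the bounds \eqref{eq:LDP} hold for the conditional probabilities uniformly on $G_N$. Since $L_N^{-1}\log\PP(G_N^c)\to-\infty$, they hold for $\PP$.

The two explicit estimates follow from Theorem \ref{thm:rate}(ii),(iii) and $d_K(\nu,\mu_\beta)\le\|\nu-\mu_\beta\|$. In particular $d_K(\sigma_N,\mu_\beta)\to0$ in probability. This distance is at most $1+n/L_N$, which is uniformly integrable, and \eqref{eq:old} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ER}]
Every sequence of the windows $I'$ has a subsequence that shrinks to a point of $I$. So the estimates of the preceding proof hold uniformly in $I'$. Let $E_{I'}$ be the event $d_K(\hat\sigma_{N,I'},\mu_\beta)>\delta$.

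If $\delta>\Delta(\alpha)$, then $\inf\{\cJ(\nu):d_K(\nu,\mu_\beta)\ge\delta\}>1/\alpha$ by compactness of the level sets. Hence $\PP(E_{I'})\le N^{-1-\eta}$ for some $\eta>0$ and large $N$. There are at most $N$ windows, so $\PP(\Delta_N>\delta)\to0$.

Now let $\alpha<\infty$ and $0<\delta<\Delta(\alpha)$. By convexity there is $\nu$ with $d_K(\nu,\mu_\beta)>\delta$ and $\cJ(\nu)<1/\alpha$. Hence, for some $\eta>0$ and outside an event of probability at most $N^{-2}$, the conditional probability of $E_{I'}$ given the eigenvalues outside $I'$ is at least $N^{-1+\eta}$. Choose $M\ge cN/L_N$ windows with disjoint interiors. Conditioning on the exterior of one window at a time gives
\[
\PP(\Delta_N\le\delta)\le(1-N^{-1+\eta})^M+MN^{-2}\to0 .
\]
The statements on $\Delta(\alpha)$ follow from Theorem \ref{thm:rate}(ii),(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:macro}]
By \eqref{eq:EL} and the growth of $V$, the laws of $x_i=N\lambda_i$ form an admissible sequence with $n=N$, $\rho_n=\bar\rho=\psi$ and $\zeta_n(x)=\beta N\zeta_V(x/N)$. For this sequence $\sigma_n^*=\hat\sigma_{N,I}$, and Theorem \ref{thm:adm} applies.
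\end{proof}

\end{document}
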